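# The lifespan of the critical weakly coupled damped wave system: a short proof and a corrected exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider $u_{tt}-\Delta u+u_t=|v|^p$, $v_{tt}-\Delta v+v_t=|u|^q$ in $\mathbb R^n$, with data of size $\varepsilon$ and $(p,q)$ on the critical curve. Chen and Dao stated that the logarithm of the lifespan has order $\varepsilon^{-(p-1)}$ if $p=q$, and order $\varepsilon^{-(pq-1-2/n)}$ if $p\ne q$. We show that their upper bound for $p\neq q$ is false: the true order is $\varepsilon^{-(pq-1)}$. We give a short, self-contained proof of the corrected theorem, which contains their other three bounds at full strength. The proof also gives the lower bound in every dimension.

## 1. Introduction

We study
$$
\begin{gathered}
u_{tt}-\Delta u+u_t=|v|^p,\qquad v_{tt}-\Delta v+v_t=|u|^q\qquad\text{in }(0,T)\times\mathbb R^n,\\
(u,u_t,v,v_t)|_{t=0}=\varepsilon(u_0,u_1,v_0,v_1).
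\end{gathered}
\tag{1}
$$
By symmetry we take $1<p\le q$. We always assume the critical relation
$$
\frac{q+1}{pq-1}=\frac n2 .
$$
Put
$$
\gamma=\frac{q-p}{pq-1}\in[0,1),\qquad
\kappa=\begin{cases}p-1&\text{if }p=q,\\ pq-1&\text{if }p<q.\end{cases}
$$
The critical relation gives
$$
\tfrac n2(p-1)=1-\gamma,\qquad \tfrac n2(q-1)=1+q\gamma. \tag{2}
$$

### Solutions

We use the solution classes of [1]. Let $L^*=\partial_t^2-\Delta-\partial_t$. A *weak solution* on $[0,T)$ is a pair $(u,v)\in L^q_{\rm loc}\times L^p_{\rm loc}$ on $[0,T)\times\mathbb R^n$ such that
$$
\iint u\,L^*\psi=\iint|v|^p\psi+\varepsilon\int\big(\psi(0,x)(u_0+u_1)-\partial_t\psi(0,x)u_0\big)\,dx \tag{3}
$$
for all $\psi\in C_c^\infty([0,T)\times\mathbb R^n)$, and the analogous identity holds for the second equation.

Let $S(t)$ be the Fourier multiplier with symbol
$$
h(t,\xi)=e^{-t/2}\,\frac{\sinh (t\omega)}{\omega},\qquad \omega^2=\tfrac14-\xi\cdot\xi .
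$$
Set
$$
U(t)=(\partial_t+1)S(t)u_0+S(t)u_1,\qquad Df(t)=\int_0^tS(t-s)f(s)\,ds,
$$
and define $V$ from $(v_0,v_1)$ in the same way as $U$. A *mild solution* is a pair $u,v\in C([0,T);H^1)$ with
$$
u=\varepsilon U+D|v|^p,\qquad v=\varepsilon V+D|u|^q .
$$

Let $T_{\rm m}$ and $T_{\rm w}$ be the suprema of the existence times of mild and weak solutions. Mild solutions are weak solutions by Duhamel's principle, so $T_{\rm m}\le T_{\rm w}$. The lifespan $T_\varepsilon$ of [1] lies between the two.

### Previous results

For the single equation with $p=1+2/n$, the logarithm of the lifespan has order $\varepsilon^{-(p-1)}$; see Li–Zhou [2], Ikeda–Ogawa [3] and Lai–Zhou [4]. Ikeda and Sobajima [5] gave a short test function proof of the upper bound. The critical curve of (1) was found by Sun–Wang [6] for $n=1,3$ and by Nishihara–Wakasugi [7] for all $n$.

On this curve, Chen and Dao [1] state two bounds. Their exponent is $\kappa_0=p-1$ if $p=q$, and
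$$
\kappa_0=\frac{q(pq-1)}{q+1}=pq-1-\frac2n\qquad\text{if }p<q .
$$

* **[1, Theorem 2.1].** Let $q\le n/(n-2)$ if $n\ge3$. If the data are in $C_c^\infty$ and
$$
\int(u_0+u_1)\,dx>0,\qquad \int(v_0+v_1)\,dx>0, \tag{4}
$$
then $T_{\rm w}\le\exp(C\varepsilon^{-\kappa_0})$ for small $\varepsilon$.
* **[1, Theorem 2.2].** Under hypothesis (a) of Theorem 2 below, $T_{\rm m}\ge\exp(c\varepsilon^{-\kappa_0})$ for small $\varepsilon$.

The exponent $\kappa_0$ is restated as sharp in the recent work [8].

The exponent $pq-1$ is known in two related problems. Dao and Ikeda [9] obtained the upper bound $\exp(C\varepsilon^{-(pq-1)})$ for the system outside a ball, for $n\ge3$, and also for $n=2$ with the Neumann condition. Fujishima and Ishige [10, 11] found the same exponent in sharp solvability conditions for nonnegative solutions of the parabolic system.

### Results

**Theorem 1.** *Let $n\ge1$, and let the data be in $L^1$ and satisfy (4). Then there is $C$ such that $T_{\rm w}\le\exp(C\varepsilon^{-\kappa})$ for $0<\varepsilon\le1$.*

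**Theorem 2.** *Assume one of the following.*

*(a) $n\le2$, $p\ge2$, $u_0,v_0\in H^1\cap L^1$ and $u_1,v_1\in L^2\cap L^1$.*

*(b) $n\geq1$, $q\le n/(n-2)$ if $n\ge3$, and $u_0,v_0\in H^1$ and $u_1,v_1\in L^2$ have compact support.*

*Then there are $c,\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$, problem (1) has a unique mild solution on $[0,\exp(c\varepsilon^{-\kappa})]$. In case (a), $c$ and $\varepsilon_0$ depend only on $n,p,q$ and the sum $J$ of the norms of the data.*

**Corollary 3.** *Under the hypotheses of [1, Theorem 2.1], for all small $\varepsilon$,*
$$
\exp(c\varepsilon^{-\kappa})\le T_{\rm m}\le T_{\rm w}\le\exp(C\varepsilon^{-\kappa}).
$$

If $p<q$, then $\kappa=\kappa_0+2/n>\kappa_0$. So **the main result of [1] cannot be proved as stated**. Its four inequalities fare as follows.

| Claim in [1] | Status |
|---|---|
| Upper bound, $p=q$ | Proved in Theorem 1, under weaker hypotheses. |
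| Lower bound, $p=q$ | Proved in Theorem 2(a). |
| Lower bound, $p\ne q$ | Proved in Theorem 2(a), with a strictly larger exponent. |
| Upper bound, $p\ne q$ | False for all admissible exponents and data. Theorem 1 is the optimal replacement. |

For example, let $n=1$, $p=5/2$ and $q=6$. Then [1] asserts $\log T_{\rm w}\le C\varepsilon^{-12}$, whereas Theorem 2(a) gives $\log T_{\rm w}\ge c\varepsilon^{-14}$.

To our knowledge, the lower bound with exponent $pq-1$ for (1) and the resulting disproof are new. Theorem 2(b) also proves the corrected form of the conjecture in [1] about higher dimensions, for all exponents allowed in [1, Theorem 2.1]. In view of [9, 10], the contribution of Theorem 1 is mainly its short proof.

Sections 2 and 3 cover the whole setting of [1]. Section 4 is needed only for the extension (b). We write $X\lesssim Y$ for $X\le CY$, where $C$ depends only on $n,p,q$ and $(u_0,u_1,v_0,v_1)$.

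## 2. The upper bound

We use the test function method and seek a differential inequality in the scale parameter, as in [5]. The simplification is a cutoff whose derivatives are controlled both by the cutoff itself and by its derivative with respect to the scale.

**Proof of Theorem 1.** Fix an integer $m\ge3$ with $(m-2)p\ge m$, and put
$$
\varphi(\sigma)=(1-\sigma^m)_+^m\qquad(\sigma\ge0).
$$
This function is $C^2$, and $|\varphi'|+|\varphi''|\lesssim\big(\sigma(1-\sigma^m)\big)^{m-2}$ on $[0,1]$. Hence, for $r\in\{p,q\}$,
$$
(|\varphi'|+|\varphi''|)^r\lesssim\sigma^m(1-\sigma^m)_+^m\le\min\{\varphi,\,-\sigma\varphi'\}. \tag{5}
$$

Let $(u,v)$ be a weak solution on $[0,T)$. For $1\le R<T$ put
$$
\psi_R(t,x)=\varphi\Big(\frac{t+|x|^2}{R}\Big).
$$
It is $C^2$ with compact support in $[0,T)\times\mathbb R^n$, so it is admissible in (3) by mollification. We have
$$
R\,\partial_R\psi_R=-\sigma\varphi',\qquad
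L^*\psi_R=\frac{1-4|x|^2}{R^2}\,\varphi''-\frac{2n+1}{R}\,\varphi',
$$
where the right sides are evaluated at $\sigma=(t+|x|^2)/R$. The support of $\psi_R$ lies in $\{|x|^2\le R\}$ and has measure $\lesssim R^{1+n/2}$. So Hölder's inequality and (5) give
$$
\Big|\iint w\,L^*\psi_R\Big|^r\lesssim R^{\frac n2(r-1)-1}\iint|w|^r\min\{\psi_R,\,R\,\partial_R\psi_R\}. \tag{6}
$$

Define two $C^1$ functions of $R$:
$$
A(R)=\varepsilon+\iint|u|^q\psi_R,\qquad B(R)=\varepsilon+\iint|v|^p\psi_R .
$$
For $\psi=\psi_R$, the last integral in (3) tends to $\int(u_0+u_1)>0$ as $R\to\infty$, by dominated convergence. The same holds for the data of $v$. Thus there is $R_0\ge1$, independent of $\varepsilon$, such that
$$
B\lesssim\iint u\,L^*\psi_R,\qquad A\lesssim\iint v\,L^*\psi_R\qquad(R_0\le R<T).
$$
We may assume $T>R_0$. By (6) and (2),
$$
B^q\lesssim R^{q\gamma}\,RA',\qquad A^p\lesssim R^{-\gamma}\min\{B,\,RB'\}.
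$$

If $p<q$, substitute one inequality into the other:
$$
A^{pq}\lesssim R^{-q\gamma}B^q\lesssim RA'.
$$
If $p=q$, then $\gamma=0$ and we add them:
$$
(A+B)^p\lesssim R(A+B)'.
$$
In either case a function $G\ge\varepsilon$ satisfies $G^{1+\kappa}\lesssim RG'$ on $[R_0,T)$. Therefore
$$
\log\frac{T}{R_0}\lesssim\int_{R_0}^{T}\frac{G'}{G^{1+\kappa}}\,dR\le\frac{\varepsilon^{-\kappa}}{\kappa}.\qquad\blacksquare
$$

## 3. The lower bound in case (a)

In this section the constants depend on the data only through $J$. Put $\lambda_t=\sqrt{1+t}$ and
$$
\|w\|_t=\lambda_t^{n/2}\big\|(1+\lambda_t|\xi|)\,\widehat w\,\big\|_{L^2},\qquad
[f]_t=\|f\|_{L^1}+\lambda_t^{n/2}\|f\|_{L^2},
$$
with the unitary Fourier transform. These are the $H^1$ norm of $\lambda_t^nw(\lambda_t\,\cdot)$ and the $L^1\cap L^2$ norm of $\lambda_t^nf(\lambda_t\,\cdot)$.

**Lemma 4.** *For $r\in\{p,q\}$ and $w,z\in H^1$,*
$$
\big[\,|w|^r-|z|^r\big]_t\lesssim(1+t)^{-\frac n2(r-1)}\big(\|w\|_t+\|z\|_t\big)^{r-1}\|w-z\|_t .
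$$

*Proof.* Rescaling reduces the claim to $t=0$. There it follows from
$$
\big||w|^r-|z|^r\big|\le r(|w|+|z|)^{r-1}|w-z|,
$$
Hölder's inequality, and the embedding $H^1\subset L^r\cap L^{2r}$, which holds for $n\le2$ and $r\ge2$. ∎

The next lemma is a form of Matsumura's estimates [12]. We include its proof, which works for every $n$.

**Lemma 5.** *(i) We have $U,V\in C([0,\infty);H^1)$, and $\|U(t)\|_t+\|V(t)\|_t\le K$ for all $t$, with a constant $K=K(n,J)\ge1$.*

*(ii) Let $f\in C([0,T];L^2)$ satisfy $[f(s)]_s\le F(s)$, where $F$ is nonincreasing. Then $Df\in C([0,T];H^1)$ and*
$$
\|Df(t)\|_t\lesssim\int_0^tF(s)\,ds .
$$

*Proof.* We first show that
$$
(1+\lambda_t|\xi|)\Big(|h|+\frac{|\partial_th|}{1+|\xi|}\Big)\lesssim g_t(\xi):=e^{-\lambda_t^2|\xi|^2/4}+e^{-t/8}. \tag{7}
$$
Choose $\omega$ with $a=\operatorname{Re}\omega\ge0$. The formula for $h$ gives
$$
|h|\le e^{(a-\frac12)t}\min\{t,|\omega|^{-1}\},\qquad |\partial_th+\tfrac12h|\le e^{(a-\frac12)t}.
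$$

* If $a\ge\frac14$, then $|\xi|\le1$ and $a-\frac12\le a^2-\frac14=-|\xi|^2$. Hence $|h|+|\partial_th|\lesssim e^{-\lambda_t^2|\xi|^2/2}$.
* If $a<\frac14$, then $|\xi|\le1+|\omega|$ gives $(1+|\xi|)|h|+|\partial_th|\lesssim(1+t)e^{-t/4}$.

In both cases (7) follows. The continuity statements follow from (7) and dominated convergence.

For (i), estimate (7) gives
$$
\|U(t)\|_t\lesssim\lambda_t^{n/2}\big\|g_t\big((1+|\xi|)|\widehat u_0|+|\widehat u_1|\big)\big\|_{L^2}\lesssim J .
$$
Here we used $|\widehat u_j|\le\|u_j\|_{L^1}$ for the Gaussian term of $g_t$, and Plancherel's theorem for the other term. The same applies to $V$.

For (ii), the same reasoning and the bound $g_{t-s}\le2$ give
$$
\|g_{t-s}\widehat f\,\|_{L^2}\lesssim\min\Big\{\lambda_{t-s}^{-n/2}\big(\|f\|_{L^1}+\|f\|_{L^2}\big),\ \|f\|_{L^2}\Big\}\lesssim\lambda_t^{-n/2}[f]_s ,
$$
because $\max\{\lambda_{t-s},\lambda_s\}\ge\lambda_t/\sqrt2$. Also $1+\lambda_t|\xi|\le(\lambda_t/\lambda_{t-s})(1+\lambda_{t-s}|\xi|)$. So (7) yields
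$$
\|Df(t)\|_t\lesssim\int_0^t\frac{\lambda_t}{\lambda_{t-s}}\,F(s)\,ds\le2\int_0^tF(s)\,ds .
$$
The last step is Chebyshev's integral inequality: $F$ is nonincreasing, while $\lambda_t/\lambda_{t-s}$ increases in $s$ and has mean value $2\lambda_t/(\lambda_t+1)\le2$ on $[0,t]$. ∎

**Proof of Theorem 2(a).** Let $\varepsilon,\theta\in(0,1]$, and define $T$ by $\log(1+T)=\theta\varepsilon^{-\kappa}$. We will bound $v$ by a multiple of $\varepsilon$, and $u$ by a multiple of
$$
\mu(t)=\varepsilon+\varepsilon^p(1+t)^\gamma .
$$
The point is that the growing term has coefficient $\varepsilon^p$ rather than $\varepsilon$. By Lemma 4 and (2), the corresponding sizes of $|v|^p$ and $|u|^q$ are
$$
F_1(s)=\varepsilon^p(1+s)^{\gamma-1},\qquad
F_2(s)=\frac{\mu(s)^q}{(1+s)^{1+q\gamma}}=\frac{\big(\varepsilon(1+s)^{-\gamma}+\varepsilon^p\big)^q}{1+s}.
$$
Both functions are nonincreasing, and for $t\le T$,
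$$
\int_0^tF_1\lesssim\mu(t),\qquad \int_0^tF_2\lesssim(\varepsilon^{q-1}+\theta)\,\varepsilon. \tag{8}
$$
Indeed, if $p<q$, the first integral is at most $\varepsilon^p(1+t)^\gamma/\gamma$, and the second is $\lesssim\varepsilon^q+\varepsilon^{pq}\log(1+T)=\varepsilon^q+\theta\varepsilon$. If $p=q$, both are $\lesssim\varepsilon^p\log(1+T)=\theta\varepsilon$.

Give $X=C([0,T];H^1)$ the complete norm $\|v\|_X=\sup_{t\le T}\|v(t)\|_t$. On the ball $\|v\|_X\le2K\varepsilon$ define
$$
u=\varepsilon U+D|v|^p,\qquad \Phi(v)=\varepsilon V+D|u|^q .
$$
Let $v,\tilde v$ lie in the ball, with associated functions $u,\tilde u$, and put $d=\|v-\tilde v\|_X/\varepsilon$. Lemma 4 gives
$$
\big[|v|^p\big]_s\lesssim F_1(s),\qquad \big[|v|^p-|\tilde v|^p\big]_s\lesssim d\,F_1(s).
$$
By Lemma 5 and (8),
$$
\|u(t)\|_t+\|\tilde u(t)\|_t\lesssim\mu(t),\qquad\|u(t)-\tilde u(t)\|_t\lesssim d\,\mu(t).
$$
Lemma 4 now gives
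$$
\big[|u|^q\big]_s\lesssim F_2(s),\qquad \big[|u|^q-|\tilde u|^q\big]_s\lesssim d\,F_2(s).
$$
By Lemma 5 and (8) again,
$$
\|\Phi(v)-\varepsilon V\|_X\lesssim(\varepsilon^{q-1}+\theta)\,\varepsilon,\qquad
\|\Phi(v)-\Phi(\tilde v)\|_X\lesssim(\varepsilon^{q-1}+\theta)\,\|v-\tilde v\|_X .
$$

Fix $\theta$ small. For all small $\varepsilon$, the map $\Phi$ is then a contraction of the ball into itself. Its fixed point gives a mild solution on $[0,T]$, and $T\ge\exp(\frac\theta2\varepsilon^{-\kappa})$ for small $\varepsilon$.

Uniqueness among all mild solutions follows from Gronwall's inequality. Indeed, $S(t):L^2\to H^1$ is uniformly bounded by (7). Moreover, for $r\in\{p,q\}$, the map $w\mapsto|w|^r$ is Lipschitz from bounded subsets of $H^1$ to $L^2$, since $H^1\subset L^{2r}$. ∎

## 4. The lower bound in case (b)

For $r\in\{p,q\}$ we still have $H^1\subset L^{2r}$, but $H^1\subset L^r$ fails if $r<2$. Exponential weights are a standard remedy [13]. We introduce them by conjugating with $e^{\eta\cdot x}$, as in Davies' method for heat kernels [14].

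Write $w_\eta=e^{\eta\cdot x}w$ and $E_t=\{\eta\in\mathbb R^n:|\eta|\le 1/(8\lambda_t)\}$, and put
$$
\|w\|_t^*=\sup_{\eta\in E_t}\|w_\eta\|_t,\qquad [f]_t^*=\sup_{\eta\in E_t}[f_\eta]_t .
$$

Suppose the data are supported in $\{|x|\le\rho\}$. Replace $X$ by its closed subspace of functions supported in $\{|x|\le\rho+t\}$. By finite propagation speed, this subspace contains $U$ and $V$ and is preserved by $w\mapsto D|w|^r$. For fixed $T$, the norm $\sup_t\|w(t)\|_t^*$ on it is equivalent to the previous norm, hence complete.

It therefore suffices to prove Lemmas 4 and 5 for the starred norms and functions with such supports. The contraction and uniqueness arguments then apply word for word.

**Lemma 4 with starred norms.** Rescaling again reduces the claim to $t=0$. Since $e^{\eta\cdot x}|w|^r=|w_{\eta/r}|^r$, the earlier proof applies once we know that
$$
\|w_{\eta/r}\|_{L^r}+\|w_{\eta/r}\|_{L^{2r}}\lesssim\|w\|_0^*\qquad(\eta\in E_0).
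$$
Sobolev's inequality gives $\|w_{\eta'}\|_{L^{2r}}\lesssim\|w\|_0^*$ for all $\eta'\in E_0$. This bounds the second term.

For the first term, let $\delta=(1-1/r)/8$. Then $\eta/r\pm\delta e_j\in E_0$ for each coordinate vector $e_j$. By Hölder's inequality,
$$
\|w_{\eta/r}\|_{L^r}\le\big\|e^{-\delta\max_j|x_j|}\big\|_{L^{2r}}\sum_{j,\pm}\|w_{\eta/r\pm\delta e_j}\|_{L^{2r}}\lesssim\|w\|_0^* .
$$

**Lemma 5 with starred norms.** For compactly supported $w$ we have $\widehat{w_\eta}(\xi)=\widehat w(\xi+i\eta)$. The symbol $h(t,\cdot)$ is entire, so analytic continuation gives
$$
\widehat{(S(t)f)_\eta}(\xi)=h(t,\xi+i\eta)\,\widehat{f_\eta}(\xi),
$$
and likewise for $\partial_tS(t)$.

We claim that (7) holds for $h(t,\xi+i\eta)$, uniformly in $\eta\in E_t$. Write $\omega=a+ib$ with $a\ge0$. Then
$$
a^2-b^2=\tfrac14+|\eta|^2-|\xi|^2,\qquad ab=-\xi\cdot\eta .
$$
The first identity gives $|\xi|\le1+|\omega|$, so the case $a<\frac14$ is unchanged. If $a\ge\frac14$, the second identity gives $|b|\le|\xi|/2$. Hence
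$$
a-\tfrac12\le a^2-\tfrac14\le|\eta|^2-\tfrac34|\xi|^2 .
$$
This forces $|\xi|\le1$. Since $t|\eta|^2\le1$, we again get $|h|+|\partial_th|\lesssim e^{-\lambda_t^2|\xi|^2/2}$, which proves the claim.

Now fix $t$ and $\eta\in E_t$. For $0\le s\le t$ we have $\eta\in E_{t-s}$, so (7) is available at time $t-s$. We also have $\eta\in E_s$, so $[f(s)_\eta]_s\le[f(s)]_s^*$. Finally, by compact support, the weighted data are bounded in $(H^1\cap L^1)\times(L^2\cap L^1)$ uniformly in $\eta$.

The proof of Lemma 5 therefore bounds $\|U(t)_\eta\|_t$, $\|V(t)_\eta\|_t$ and $\|(Df(t))_\eta\|_t$ as before, uniformly in $\eta\in E_t$. Taking the supremum completes the proof of Theorem 2. ∎

Corollary 3 follows from Theorems 1 and 2(b).

## 5. Comparison with the argument of Chen and Dao

**Where the error occurs.** Section 3.2 of [1] uses a second cutoff $\eta^*$, which vanishes on $[0,\frac12)$. It defines a weighted integral $y_q(R)$ of $|u|^q$ over a parabolic shell, and then $Y_q(R)=\int_0^Ry_q(r)\,dr/r$. The proof relies on
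$$
Y_q(R)\le\frac{\log2}{4}\,y_q(R)\qquad\text{and}\qquad y_q'\ge0 .
$$
Both are derived by treating $\eta^*$ as nonincreasing. But $\eta^*$ jumps from $0$ to $1$ at $\frac12$. Theorem 2 shows that this gap cannot be repaired when $p\ne q$. It equally rules out the same upper bound in the special case $\sigma=0$, $\mu_1=\mu_2\equiv1$ of [8].

**What is simpler in the upper bound.** Inequality (5) lets us differentiate the tested integrals $A$ and $B$ themselves. This removes the second cutoff and the integrated functionals used in [5] and [1]. One substitution, or one addition, then replaces the analysis of a coupled system of differential inequalities in [1].

**What is simpler in the lower bound.** A single contraction with the size function $\mu$ replaces the logarithmic weights, the continuation argument and the comparison of three exponents in [1]. It needs no separate local existence theory and no quoted decay estimate.
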